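\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{{\bf g}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sec}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\Sub}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\Stat}[2]{\par\medskip\noindent{\bf #1.} {\itshape #2}\par\medskip}

\title{A sum of squares proof of the quantization formula for singular reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quantization formula of Meinrenken-Sjamaar and
Tian-Zhang for singular reductions. It rests on one identity: on invariant
sections, the square of the deformed Dirac operator is a sum of squares,
plus a moment map term and a bounded remainder. No index theorem, fixed point
formula or earlier case of the quantization formula is used.
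\end{abstract}

\Sec{\S 0. Introduction}

Consider a closed connected symplectic manifold $(M,\omega)$ with a
Hamiltonian action of a compact connected Lie group $G$. We identify the Lie
algebra $\g$ with $\g^*$ by an invariant inner product, and write $V$ both for
an element of $\g$ and for its vector field. The equivariant moment map
$\mu:M\to\g$ satisfies $d\langle\mu,V\rangle=\omega(V,\cdot)$.

Suppose that $M$ carries an equivariant prequantum line bundle $L$. This is an
equivariant Hermitian line bundle with an invariant Hermitian connection
$\nabla^L$ of curvature $-2\pi i\omega$, on whose sections $V\in\g$ acts by
Kostant's formula
\[
L_V=\nabla^L_V-2\pi i\langle\mu,V\rangle. \tag{0.1}
\]
An invariant almost complex structure $J$ compatible with $\omega$ determines a
Spin$^c$-Dirac operator on $\Omega^{0,*}(M,L)$. The even part of its kernel
minus the odd part is a virtual representation $Q(M,L)$, independent of $J$.
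We write $Q(M,L)^G$ for the invariant part.

For a regular value $a$ of $\mu$, with coadjoint orbit ${\cal O}_a$, the
reduction $M_{G,a}=\mu^{-1}({\cal O}_a)/G$ is a symplectic orbifold. It is a
manifold if $G$ acts freely on $\mu^{-1}({\cal O}_a)$. The bundle $L$ descends
to $L_{G,a}$, and $Q(M_{G,a},L_{G,a})$ is defined in the same way, using any
compatible almost complex structure.

Our aim is a simpler proof of the following result, which is
[TZ2, Theorem 0.1]. The value $0$ may be singular, and the action on
$\mu^{-1}({\cal O}_a)$ need not be free.

\Stat{Theorem 0.1}{There is a $\delta>0$ such that every regular value $a$ of
$\mu$ with $|a|<\delta$ and $\mu^{-1}(a)\neq\emptyset$ satisfies
\[
\dim Q(M,L)^G=\dim Q(M_{G,a},L_{G,a}). \tag{0.2}
\]}

The case $a=0$ is the conjecture of Guillemin and Sternberg [GS], established
for general $G$ by Meinrenken [M]. Several proofs of the singular case are
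known. Meinrenken and Sjamaar [MS] use symplectic cutting. Paradan [P] and
Paradan and Vergne [PV] use the $K$-theory of transversally elliptic symbols.
Loizides [Lo] combines a decomposition of the fixed point formula, due to
Szenes and Vergne [SV], with stationary phase and Kawasaki's index theorem.

Closest to ours is the proof of Tian and Zhang, who deduce (0.2) from
[TZ1, Theorem 4.2]. That theorem is proved by deforming the Dirac operator into
a family $D_T$, and it has two hard steps. One is a local estimate near each
of the possibly degenerate critical points of $|\mu|^2$. The other is the
analysis of Bismut and Lebeau [BL] near $\mu^{-1}(0)$.

We keep their deformation and avoid both steps. The local estimates are
replaced by a global identity, Theorem 1.3. For the bundle $L$ on $M$ it gives
\[
\|D_Ts\|^2\geq 8\pi T\int_M|\mu|^2|s|^2-C\|s\|^2 \tag{0.3}
\]
for all invariant sections $s$ and all $T\geq0$. The identity comes from
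combining the computation behind the Bochner formula of [TZ1, Sect.~1] with
Nakano's identity for the connection deformed in the \emph{opposite} direction.
We have not found it in the literature, but it has a precursor for circle
actions on K\"ahler manifolds. There Witten [W] and Mathai and Wu [MW] compare
the deformed Dolbeault and de Rham Laplacians modulo the Lie derivative. Near
the zero level, we deform the symbol to a product, for which the variables
separate exactly.

Besides basic elliptic theory, we quote three classical facts: the
Weitzenb\"ock formula, the convexity theorem for moment maps, and the vanishing
of $H^{0,q}$ of a flag variety for $q>0$.

Section 1 contains the identity. In Section 2 we derive from it a quantization
formula for a general line bundle at a regular level. In Section 3 we apply
this formula to $M\times{\cal O}_a$.

\Sec{\S 1. A sum of squares formula}

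In this section and the next, $(N,\omega)$ is a closed connected Hamiltonian
$G$-manifold of dimension $2n$, with moment map $\psi$, an invariant compatible
almost complex structure $J$, and metric $g=\omega(\cdot,J\cdot)$. Let $E$ be
any equivariant Hermitian line bundle on $N$ with an invariant Hermitian
connection, and define $\mu^E:N\to\g$ by
\[
L_V=\nabla^E_V-2\pi i\langle\mu^E,V\rangle. \tag{1.1}
\]
Hermitian products are linear in the first variable, $\|\cdot\|$ is the $L^2$
norm, and constants $C$ do not depend on $T$ or on the section.

We fix notation in a), recall two standard identities in b), and combine them
in c).

\Sub{a) The deformed Dirac operator}

Let $V_1,\dots,V_r$ be an orthonormal basis of $\g$, and put
\[
\psi_j=\langle\psi,V_j\rangle,\qquad \theta_j=g(V_j,\cdot),\qquad
X=\sum_j\psi_jV_j,\qquad \theta=\sum_j\psi_j\theta_j. \tag{1.2}
\]
The moment map equation reads $\grad\psi_j=JV_j$. Hence $\grad|\psi|^2=2JX$,
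and the zeros of $X$ are the critical points of $|\psi|^2$.

A tangent vector $u$ acts on $S=\wedge^{0,*}(T^*N)\otimes E$ by
$c(u)=\sqrt2\,(g(u^{1,0},\cdot)\wedge{}-\iota_{u^{0,1}})$. This operator is
skew-adjoint, $c(u)^2=-|u|^2$, and $c(u)c(Ju)1=-i|u|^2$ on the constant form
$1$. Let $e_1,\dots,e_{2n}$ be a local orthonormal frame with $e_{n+k}=Je_k$.
For a two-form $\eta$, set
\[
c(\eta)=\sum_{k<l}c(e_k)c(e_l)\eta(e_k,e_l),\quad
\Lambda\eta=\sum_{k\leq n}\eta(e_k,Je_k),\quad
\tau(\eta)=ic(\eta)-\Lambda\eta.
\]
For real $\eta$, the endomorphism $\tau(\eta)$ is self-adjoint and
$\langle\tau(\eta)1,1\rangle=0$.

The Hermitian connections on $\wedge^{0,*}(T^*N)$ compatible with $c$ and with
the Levi-Civita connection differ by imaginary one-forms. Take the unique one
with $\langle\nabla1,1\rangle=0$, and tensor it with $\nabla^E$. This gives an
invariant connection $\nabla$ on $S$, with curvature $F$, and the
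Spin$^c$-Dirac operator $D=\sum_kc(e_k)\nabla_{e_k}$. Following [TZ1], put
\[
\nabla^T=\nabla+iT\theta,\qquad
D_T=\sum_kc(e_k)\nabla^T_{e_k}=D+iTc(X). \tag{1.3}
\]
Let $\nabla'_T$ be the $(1,0)$-part of $\nabla^{-T}$ (note the sign), so that
\[
2|\nabla'_Ts|^2=\sum_{k\leq n}|\nabla^{-T}_{e_k}s-i\nabla^{-T}_{Je_k}s|^2 .
\]

\Sub{b) Two standard identities}

The first is Kosmann's formula for the Lie derivative of spinors.

\Stat{Lemma 1.1}{On sections of $S$,
\[
\nabla_{V_j}-L_{V_j}=2\pi i\langle\mu^E,V_j\rangle-\tfrac i4\,\tau(d\theta_j).
\tag{1.4}
\]}

{\it Proof.} By (1.1) we may take $E$ trivial. Both sides are bundle
endomorphisms. The commutator of the left side with $c(u)$ is
$c(\nabla_{V_j}u-[V_j,u])=c(\nabla_uV_j)$. Since $\nabla V_j$ is
skew-symmetric, $c(d\theta_j)=\sum_kc(e_k)c(\nabla_{e_k}V_j)$, and so
$[c(d\theta_j),c(u)]=4c(\nabla_uV_j)$. Thus the two sides have the same
commutator with every $c(u)$, and they differ by a scalar. The scalar is zero,
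because both sides send the invariant section $1$ to a section orthogonal
to $1$. $\Box$

\medskip
The second is Nakano's identity, which we also need in pointwise form.

\Stat{Lemma 1.2}{Let $s$ be a section of $S$, and let
$\alpha={\rm Im}\langle\nabla^{-T}s,s\rangle$. For each tangent vector $u$,
\[
\begin{aligned}
|\nabla^{-T}_us-i\nabla^{-T}_{Ju}s|^2={}&|\nabla^{-T}_us|^2+|\nabla^{-T}_{Ju}s|^2\\
&+\langle(iF+Td\theta)(u,Ju)s,s\rangle+d\alpha(u,Ju).
\end{aligned}\tag{1.5}
\]
Consequently,
\[
\|\nabla^{-T}s\|^2=2\|\nabla'_Ts\|^2
-\int_N\langle(i\Lambda F+T\Lambda d\theta)s,s\rangle. \tag{1.6}
\]}

{\it Proof.} The curvature of $\nabla^{-T}$ is $F-iTd\theta$. Differentiating
$\langle\nabla^{-T}s,s\rangle=\frac12d|s|^2+i\alpha$ therefore gives
\[
d\alpha(u,v)=2\,{\rm Im}\langle\nabla^{-T}_vs,\nabla^{-T}_us\rangle
-\langle(iF+Td\theta)(u,v)s,s\rangle .
\]
Take $v=Ju$ and use $|p-iq|^2=|p|^2+|q|^2+2\,{\rm Im}\langle q,p\rangle$ to get
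(1.5). Now sum over $u=e_1,\dots,e_n$ and integrate. The integral of
$\Lambda d\alpha$ is a multiple of $\int_Nd\alpha\wedge\omega^{n-1}=0$, and
(1.6) follows. $\Box$

\Sub{c) The formula}

\Stat{Theorem 1.3}{Put $R=c(F)-i\Lambda F$. For every invariant section $s$ of
$S$ and every real $T$,
\[
\begin{aligned}
\|D_Ts\|^2={}&2\|\nabla'_Ts\|^2+\frac T2\sum_j\|(c(V_j)+ic(JV_j))s\|^2\\
&+8\pi T\int_N\langle\psi,\mu^E\rangle|s|^2+\int_N\langle Rs,s\rangle .
\end{aligned}\tag{1.7}
\]}

{\it Proof.} The Weitzenb\"ock formula [LM, Theorem II.8.2] for the connection
$\nabla^T$ states that
\[
\|D_Ts\|^2=\|\nabla^Ts\|^2+\int_N\langle(c(F)+iTc(d\theta))s,s\rangle. \tag{1.8}
\]
Next we reverse the sign of $T$ in the connection. Since $L_{V_j}s=0$,
Lemma 1.1 gives
\[
\begin{aligned}
|\nabla^Ts|^2-|\nabla^{-T}s|^2&=4T\,{\rm Re}\langle\nabla_Xs,is\rangle\\
&=8\pi T\langle\psi,\mu^E\rangle|s|^2
-T\sum_j\psi_j\langle\tau(d\theta_j)s,s\rangle .
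\end{aligned}\tag{1.9}
\]
Add (1.6), (1.8) and the integral of (1.9). The result is (1.7), except that
its second term appears as $T\int_N\langle Bs,s\rangle$, where
\[
B=\tau(d\theta)-\sum_j\psi_j\tau(d\theta_j)=\sum_j\tau(d\psi_j\wedge\theta_j)
=\sum_j\bigl(ic(JV_j)c(V_j)+|V_j|^2\bigr).
\]
The $j$-th summand equals $\frac12A_j^*A_j$ for $A_j=c(V_j)+ic(JV_j)$. $\Box$

\medskip
For $N=M$ and $E=L$ we have $\psi=\mu^E=\mu$, and (1.7) implies (0.3).

\Sec{\S 2. A quantization formula with general coefficients}

Assume from now on that $0$ is a regular value of $\psi$ and that
$Z=\psi^{-1}(0)$ is nonempty. Let $N_G=Z/G$ and $E_G=(E|_Z)/G$. Sections over
the orbifold $N_G$ are invariant sections over $Z$, and we always work on $Z$.
The following is the line bundle case of [TZ1, Theorem 4.2].

\Stat{Theorem 2.1}{If $\langle\psi,\mu^E\rangle\geq0$ at every zero of $X$, then
\[
\dim Q(N,E)^G=\dim Q(N_G,E_G). \tag{2.1}
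\]}

Subsections a) and b) show that invariant sections of bounded energy
concentrate on $Z$. In c) we construct a product model near $Z$, and in d) we
count small eigenvalues.

\Sub{a) The critical points outside $Z$}

We use the convexity theorem in the following form ([K2], [S]; see
[Kn, Theorems 2.2 and 4.2]). Let $\psi_+(x)$ be the point where the orbit of
$\psi(x)$ meets a fixed closed Weyl chamber. For compact connected $N$, the set
$\psi_+(N)$ is convex and the map $\psi_+:N\to\psi_+(N)$ is open. Since
$0\in\psi_+(N)$, it follows that $|\psi|$ has no local minimum outside $Z$.

The next lemma is needed only for the zeros of $X$ at which
$\langle\psi,\mu^E\rangle=0$. Its proof follows Kirwan's analysis of $|\psi|^2$
in [K1].

\Stat{Lemma 2.2}{If $X(x)=0$ and $x\notin Z$, then $d\theta(u,Ju)>0$ for some
$u\in T_xN$.}

{\it Proof.} Put $\beta=\psi(x)$ and $h=\langle\psi,\beta\rangle$. The vector
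field $\beta$ vanishes at $x$. Its linearization $A$ there is skew-symmetric,
commutes with $J$, and preserves the tangent space $\g x$ of the orbit. Since
$\grad h=J\beta$, the Hessian of $h$ at $x$ is $JA$. Let $P$ be the sum of its
negative eigenspaces.

The function $h$ is critical, hence constant, along $\exp_x(\ker A)$, and its
Hessian is positive on the other eigenspaces in $P^\perp$. By Taylor's formula,
$h\geq h(x)=|\beta|^2$ on a small disc $\Sigma\subset\exp_x(P^\perp)$ about
$x$. So $|\psi|\geq|\beta|$ on $G\cdot\Sigma$. If $\g x+P^\perp=T_xN$, then
$G\cdot\Sigma$ would be a neighborhood of $x$, and $x$ would be a local minimum
of $|\psi|$. Therefore the $A$-invariant space $P\cap(\g x)^\perp$ is nonzero.

Choose an eigenvector $u$ of $A^2$ in this space. On the eigenspace where
$JA=-\kappa<0$ we have $A=\kappa J$ and $A^2=-\kappa^2$. Hence $Au=\kappa Ju$
for some $\kappa>0$, and $Ju$ is also orthogonal to $\g x$. Thus every
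$\theta_j$ vanishes on $u$ and $Ju$, and
\[
d\theta(u,Ju)=\sum_j\psi_j(x)\,d\theta_j(u,Ju)=2g(Au,Ju)=2\kappa|u|^2>0.
\qquad\Box
\]

\Sub{b) Concentration on $Z$}

Suppose we are given an invariant metric on $N$ and an invariant, odd,
skew-adjoint Clifford action $c'$ of this metric on $S$. An operator of
\emph{Dirac type} is an invariant, odd, formally self-adjoint first order
operator $D'$ with symbol $c'$. We put $D'_T=D'+iTc'(X)$.

\Stat{Lemma 2.3}{If $D'$ is of Dirac type, $T\geq0$ and $s$ is invariant, then
\[
T^2\int_N|X|^2|s|^2\leq\|D'_Ts\|^2+CT\|s\|^2. \tag{2.2}
\]}

{\it Proof.} We have $(D'_T)^2=(D')^2+T^2|X|^2+iT(D'c'(X)+c'(X)D')$. The last
bracket equals $-2\sum_j\psi_jL_{V_j}$ plus a bundle endomorphism, and
$L_{V_j}s=0$. $\Box$

\Stat{Proposition 2.4}{Assume the hypothesis of Theorem 2.1. Let $T\to+\infty$
along a sequence, and let $s_T$ be invariant sections with
$\|s_T\|+\|D_Ts_T\|$ bounded. Then $s_T\to0$ in $L^2$ outside every
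neighborhood of $Z$.}

{\it Proof.} Let $\nu$ be a weak limit of the measures $|s_T|^2dv_N$ along a
subsequence. It suffices to show that $\supp\nu\subset Z$.

By (2.2), $X$ vanishes on $\supp\nu$, so
$\int\langle\psi,\mu^E\rangle\,d\nu\geq0$. Dividing (1.7) by $T$, we conclude
that $\|\nabla'_Ts_T\|^2=o(T)$. Then (1.6) gives $\|\nabla^{-T}s_T\|^2=O(T)$.

Let $u$ be any vector field, and integrate (1.5) with $s=s_T$. The left side is
$o(T)$. After an integration by parts, the term $d\alpha(u,Ju)$ contributes at
most $C\|\nabla^{-T}s_T\|\,\|s_T\|=O(\sqrt T)$. Drop the two squares on the
right side and divide by $T$. In the limit we get
\[
\int_Nd\theta(u,Ju)\,d\nu\leq0. \tag{2.3}
\]
If there were a point $x\in\supp\nu\setminus Z$, Lemma 2.2 and a cutoff would
give a vector field $u$ with $d\theta(u,Ju)$ nonnegative everywhere and
positive at $x$. This contradicts (2.3). $\Box$

\Sub{c) A product model near $Z$}

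Along $Z$ the vectors $V_j$ are independent and tangent to $Z$, and the $JV_j$
span the normal bundle. The orthogonal complement $H$ of all these vectors is
$J$-invariant, and it is the pull-back of $TN_G$.

We may assume that the $V_j$ are orthonormal along $Z$. Indeed, keep $J$ on
$H$, and redefine $JV_j$ as the normal vector $W_j$ with
$\omega(V_k,W_j)=\delta_{jk}$. Extend the resulting metric invariantly to $N$,
and recover a compatible $J$ by polar decomposition. This changes neither side
of (2.1). We then have a graded tensor product decomposition
\[
S|_Z=S_H\,\widehat\otimes\,\wedge\g_{\bf C},\qquad
S_H=\wedge^{0,*}(H^*)\otimes E|_Z .
\]
Here $c(V_j)=\varepsilon_j-\iota_j$ and $c(JV_j)=i(\varepsilon_j+\iota_j)$,
where $\varepsilon_j$ and $\iota_j$ are exterior and interior multiplication
by the $j$-th basis vector.

Let $D_H$ be the symmetric part of $\sum_lc(f_l)\nabla^H_{f_l}$, acting on
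sections of $S_H$ over $Z$. Here $f_l$ is an orthonormal frame of $H$, and
$\nabla^H$ is an invariant connection preserving the grading. On invariant
sections, $D_H$ is an elliptic operator on $N_G$ with the symbol of the
Spin$^c$-Dirac operator. So its invariant kernel $K=K^+\oplus K^-$ satisfies
\[
\dim K^+-\dim K^-=\dim Q(N_G,E_G), \tag{2.4}
\]
and there is a $\lambda>0$ with $\|D_Hv\|\geq\lambda\|v\|$ for all invariant
$v\perp K$.

Let $G$ act diagonally on $Z\times\g$, with coordinates $y_j$ on $\g$, and let
$V_j$ now denote the generators of this diagonal action. The tangent bundle is
the direct sum of $H$ and the span of the $V_j$ and the
$\partial_j=\partial/\partial y_j$. Identify $T_{(z,y)}(Z\times\g)$ with $T_zN$
by the identity on $H$, $V_j\mapsto V_j$ and $\partial_j\mapsto JV_j$. This
defines an invariant metric on $Z\times\g$, with volume element $dv_Z\,dy$, and
a Clifford action $\hat c$ on the pull-back of $S|_Z$. The operator
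\[
\hat D=D_H+\sum_j\hat c(\partial_j)\partial_j+\sum_j\hat c(V_j)L_{V_j}
\]
is of Dirac type for $\hat c$. (The last sum is symmetric because $L_{V_j}$
commutes with $\hat c(V_j)$.) Put $\hat D_T=\hat D+iT\sum_jy_j\hat c(V_j)$. On
invariant sections the Lie derivatives drop out, and
\[
\hat D_T=D_H+B_T,\qquad
B_T=i\sum_j\bigl(\varepsilon_j(\partial_j+Ty_j)+\iota_j(\partial_j-Ty_j)\bigr).
\]
The odd operators $D_H$ and $B_T$ act on different factors, so they
anticommute. Moreover
$B_T^2=\sum_j(-\partial_j^2+T^2y_j^2-T+2T\varepsilon_j\iota_j)$ is a harmonic
oscillator. Its kernel is spanned by the invariant unit vector
$\gamma_T=(T/\pi)^{r/4}e^{-T|y|^2/2}$ of degree $0$, and its other eigenvalues
are at least $2T$.

\Stat{Lemma 2.5}{The operator $\hat D_T$ annihilates $\gamma_TK$. If
$2T\geq\lambda^2$, then $\|\hat D_Tw\|\geq\lambda\|w\|$ for every compactly
supported invariant section $w\perp\gamma_TK$.}

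{\it Proof.} The first claim is clear. For the second, write
$w=\gamma_Tv+w_1$, with $w_1$ orthogonal to $\gamma_T$ on each fibre
$\{z\}\times\g$. Then $v$ is invariant and $v\perp K$. Since $D_H$ preserves
this orthogonal splitting,
\[
\|\hat D_Tw\|^2=\|D_Hw\|^2+\|B_Tw\|^2\geq\|D_Hv\|^2+2T\|w_1\|^2
\geq\lambda^2\|w\|^2.\qquad\Box
\]

\Sub{d) Proof of Theorem 2.1}

We first insert the model into $N$. The nearest point projection to $Z$,
together with $y=\psi$, identifies a small neighborhood $U=\{|\psi|<\epsilon\}$
equivariantly with $Z\times\{|y|<\epsilon\}$. On $U$ we have $X=\sum y_jV_j$,
which vanishes only on $Z$, and along $Z$ we have $\partial_j=JV_j$.

Parallel transport along the rays $t\mapsto(z,ty)$ identifies $TN$ and $S$ over
$U$ with the pull-backs of their restrictions to $Z$, compatibly with $c$.
Hence $\hat c=c\circ\Phi$ for an invariant automorphism $\Phi$ of $TU$ that is
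the identity along $Z$. Shrink $U$ so that $|\Phi-1|<1$. Let $\rho:U\to[0,1]$
be invariant, compactly supported and equal to $1$ near $Z$. Then
\[
c_t=c\circ(1+t\rho(\Phi-1)),\qquad 0\leq t\leq1,
\]
is a family of Clifford actions on $S$, for a family of invariant metrics. Let
$D'$ be of Dirac type for $c_1$. After adding a bundle endomorphism, we may
assume that $D'=\hat D$ near $Z$. By homotopy invariance, the index of $D'_T$
on invariant sections is $\dim Q(N,E)^G$ for all $T$. From here on, norms refer
to the metric of $c_1$.

Proposition 2.4 also holds for $D'_T$. To see this, let $\phi$ be an invariant
function vanishing near $\supp\rho$ and equal to $1$ near the zeros of $X$
outside $Z$. On $\supp\phi$, the difference $D'_T-D_T$ is an endomorphism
independent of $T$. So if $\|s_T\|+\|D'_Ts_T\|$ is bounded, Proposition 2.4
applies to $\phi s_T$ and gives $\|\phi s_T\|\to0$. Lemma 2.3 takes care of the
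region where $X\neq0$.

Now let $\chi=\chi(|y|)$ be a real cutoff, equal to $1$ near $Z$ and supported
where $D'=\hat D$. Put $K_T^\pm=\chi\gamma_TK^\pm$ and
$K_T=K_T^+\oplus K_T^-$. We claim that for large $T$ and nonzero invariant $s$,
\[
\|D'_Ts\|<\tfrac\lambda2\|s\|\ \text{ if }s\in K_T,\qquad
\|D'_Ts\|\geq\tfrac\lambda2\|s\|\ \text{ if }s\perp K_T. \tag{2.5}
\]
The first inequality holds because
$D'_T(\chi\gamma_Tv)=\hat c(\grad\chi)\gamma_Tv$ for $v\in K$, and $\gamma_T$
concentrates at $y=0$. If the second failed along a sequence $T\to+\infty$, we
would have unit sections $s_T\perp K_T$ with $\|D'_Ts_T\|<\lambda/2$. They
concentrate on $Z$, so
\[
\|\chi s_T\|\to1,\qquad
\|\hat D_T(\chi s_T)\|\leq\|\chi\|_\infty\,\tfrac\lambda2+o(1).
\]
We may take $0\leq\chi\leq1$. As $\chi s_T\perp\gamma_TK$, this contradicts
Lemma 2.5.

Let ${\cal F}^\pm$ be the span of the even, respectively odd, invariant
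eigensections of $(D'_T)^2$ with eigenvalue less than $\lambda^2/4$. By (2.5),
neither of the spaces ${\cal F}^\pm$ and $K_T^\pm$ contains a nonzero vector
orthogonal to the other. Hence $\dim{\cal F}^\pm=\dim K^\pm$. Since $D'_T$
exchanges the even and odd eigenspaces of each nonzero eigenvalue, its index on
invariant sections is $\dim{\cal F}^+-\dim{\cal F}^-$. By (2.4), this proves
(2.1). $\Box$

\Sec{\S 3. Proof of Theorem 0.1}

As in [TZ2], we apply Theorem 2.1 to the product of $M$ with a coadjoint orbit.
We check its hypothesis in a), finish the proof in b), and add some remarks
in c).

\Sub{a) The choice of $\delta$}

Let ${\bf t}$ be the Lie algebra of a maximal torus. For $x\in M$, let
${\bf t}_x\subset{\bf t}$ be the stabilizer of $x$, and let $m(x)$ be the
orthogonal projection of $\mu(x)$ onto ${\bf t}_x$. The map $m$ takes finitely
many values. Indeed, only finitely many subalgebras ${\bf h}={\bf t}_x$ occur,
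the fixed set of each has finitely many components, and the projection of $\mu$
onto ${\bf h}$ is constant on each component. Choose $\delta>0$ not exceeding
any nonzero value of $|m|$.

The following is [TZ2, Proposition 2.2]. We prove it by a projection argument
of the kind used in [Lo, Sect.~2], which treats all $G$ at once.

\Stat{Proposition 3.1}{Let $|b|<\delta$, and suppose that $\beta=\mu(x)-b$
fixes both $x\in M$ and $b\in\g$. Then $\langle\beta,\mu(x)\rangle\geq0$.}

{\it Proof.} Since $[\beta,b]=0$, after acting by an element of $G$ we may
assume that $\beta$ and $b$ lie in ${\bf t}$. Then $\beta\in{\bf t}_x$, and so
\[
\langle\beta,\mu(x)\rangle=\langle\beta,m(x)\rangle
=|m(x)|^2-\langle b,m(x)\rangle\geq|m(x)|\,(|m(x)|-|b|)\geq0.\qquad\Box
\]

\Sub{b) End of the proof}

Let $a$ be as in Theorem 0.1. Give ${\cal O}_a$ the invariant K\"ahler
structure whose moment map is $b\mapsto-b$. Then $N=M\times{\cal O}_a$ is
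connected and has the moment map $\psi(x,b)=\mu(x)-b$. The value $0$ is
regular, $Z\cong\mu^{-1}({\cal O}_a)$ is nonempty, and $N_G=M_{G,a}$ as
symplectic orbifolds.

Let $E$ be the pull-back of $L$. Then $E_G=L_{G,a}$, and $\mu^E(x,b)=\mu(x)$ by
(0.1). At a zero $(x,b)$ of $X$, the element $\psi(x,b)$ fixes $x$ and $b$. So
$\langle\psi,\mu^E\rangle\geq0$ there by Proposition 3.1, and Theorem 2.1 gives
\[
\dim Q(N,E)^G=\dim Q(M_{G,a},L_{G,a}). \tag{3.1}
\]
The Dirac operator of $N$ is the graded sum of those of its factors, so
$Q(N,E)=Q(M,L)\otimes Q({\cal O}_a,{\bf C})$. As ${\cal O}_a$ is a flag
variety, $H^{0,q}({\cal O}_a)=0$ for $q>0$ [B]. Thus $Q({\cal O}_a,{\bf C})$ is
the trivial one-dimensional representation, and (3.1) is (0.2). $\Box$

\Sub{c) Remarks}

If $0$ is a regular value and $a=0$, then (0.3) gives Proposition 2.4 at once.
The Guillemin-Sternberg conjecture therefore follows without Lemma 2.2 or the
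convexity theorem.

For singular $0$, the connectedness of $M$, which is implicit in [TZ2], cannot
be dropped. Let the circle rotate two disjoint spheres with moment images
$[0,1]$ and $[-1,0]$. Then the two sides of (0.2) are $2$ and $1$. In our proof,
connectedness enters only through Lemma 2.2.

The holomorphic Morse inequalities and the extension to manifolds with boundary,
which [TZ2] mentions as complements to its theorem, are not treated here. For
the former, see [TZ3].

\Sec{References}

\begingroup
\parindent=0pt \parskip=4pt

[BL] J.-M. Bismut and G. Lebeau, Complex immersions and Quillen metrics.
{\it Publ. Math. IHES} 74 (1991), 1-297.

[B] R. Bott, Homogeneous vector bundles. {\it Ann. of Math.} 66 (1957), 203-248.

[GS] V. Guillemin and S. Sternberg, Geometric quantization and multiplicities
of group representations. {\it Invent. Math.} 67 (1982), 515-538.

[K1] F. C. Kirwan, {\it Cohomology of Quotients in Symplectic and Algebraic
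Geometry.} Princeton Univ. Press, 1984.

[K2] F. C. Kirwan, Convexity properties of the moment mapping, III.
{\it Invent. Math.} 77 (1984), 547-552.

[Kn] F. Knop, Convexity of Hamiltonian manifolds. {\it J. Lie Theory} 12
(2002), 571-582.

[LM] H. B. Lawson and M.-L. Michelsohn, {\it Spin Geometry.} Princeton Univ.
Press, 1989.

[Lo] Y. Loizides, Quasi-polynomials and the singular $[Q,R]=0$ theorem.
{\it SIGMA} 15 (2019), 090.

[MW] V. Mathai and S. Wu, Equivariant holomorphic Morse inequalities I: a heat
kernel proof. {\it J. Differential Geom.} 46 (1997), 78-98.

[M] E. Meinrenken, Symplectic surgery and the Spin$^c$-Dirac operator.
{\it Adv. Math.} 134 (1998), 240-277.

[MS] E. Meinrenken and R. Sjamaar, Singular reduction and quantization.
{\it Topology} 38 (1999), 699-762.

[P] P.-E. Paradan, Localization of the Riemann-Roch character.
{\it J. Funct. Anal.} 187 (2001), 442-509.

[PV] P.-E. Paradan and M. Vergne, Witten non abelian localization for
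equivariant $K$-theory, and the $[Q,R]=0$ theorem.
{\it Mem. Amer. Math. Soc.} 261 (2019), no. 1257.

[S] R. Sjamaar, Convexity properties of the moment mapping re-examined.
{\it Adv. Math.} 138 (1998), 46-91.

[SV] A. Szenes and M. Vergne, $[Q,R]=0$ and Kostant partition functions.
{\it Enseign. Math.} 63 (2017), 471-516.

[TZ1] Y. Tian and W. Zhang, An analytic proof of the geometric quantization
conjecture of Guillemin-Sternberg. {\it Invent. Math.} 132 (1998), 229-259.

[TZ2] Y. Tian and W. Zhang, Quantization formula for singular reductions.
{\it Preprint}, 1997, arXiv:dg-ga/9706010.

[TZ3] Y. Tian and W. Zhang, Holomorphic Morse inequalities in singular
reduction. {\it Math. Res. Lett.} 5 (1998), 345-352.

[W] E. Witten, Holomorphic Morse inequalities. In {\it Algebraic and
Differential Topology}, Teubner-Texte Math. 70, Leipzig, 1984, pp. 318-333.

\endgroup
\end{document}
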